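# Graded Modal Logic over Subframe and Cofinal Subframe Classes of Transitive Frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graded modal logic extends ordinary modal logic with operators that count accessible worlds. Kazakov and Pratt-Hartmann showed that its satisfiability problem is NExpTime-complete over transitive frames, with or without reflexivity or seriality. We extend the upper bound to every class of transitive frames that is closed under subframes and definable by a first-order sentence or a graded modal formula. Such a class need not be elementary, and the finite model property may fail over it. We also prove an exponential-size model property over the frames of every cofinal subframe logic. The lower bound extends to every class of transitive frames in which all finite partial orders occur; over the frames of K4, S4, GL and Grz it requires no proposition letters. As an application, we obtain an NP/NExpTime dichotomy for all combinations of eight familiar kinds of condition on transitive frames.

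## I. Introduction

In *graded modal logic*, the formula $\Diamond_{\ge C}\varphi$ holds at a world if $\varphi$ holds at $C$ or more of its successors, and $\Diamond_{\le C}\varphi$ holds if $\varphi$ holds at $C$ or fewer. Ordinary modal logic is the fragment built from $\Diamond=\Diamond_{\ge1}$ and $\Box=\Diamond_{\le0}\neg$. For a class of frames $\mathcal K$, the problem $\mathcal{GM}_{\mathcal K}$-Sat asks whether a given graded modal formula is true at some world of some structure over a frame in $\mathcal K$. Subscripts are written in binary unless we say otherwise.

Kazakov and Pratt-Hartmann determined the complexity of this problem for all combinations of five standard frame conditions. Their principal result is the following.

**Theorem 1** ([11, Theorem 5]). *Let $\mathcal K$ be the class of all transitive frames, all reflexive transitive frames, or all serial transitive frames. Then $\mathcal{GM}_{\mathcal K}$-Sat is NExpTime-complete. The lower bound holds with subscripts at most 1.*

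The upper bound is proved by adding and deleting edges until the model is small. These operations preserve few other frame conditions: they can create cycles in a partial order, for instance, or destroy linearity. We show that the bound nevertheless holds very widely. Say that a first-order sentence, or a modal formula, *defines* the class of those transitive frames in which it is true, or valid.

**Theorem 2.** *Let $\mathcal K$ be a class of transitive frames that is closed under subframes and is defined by a first-order sentence or by a graded modal formula. Then $\mathcal{GM}_{\mathcal K}$-Sat is in NExpTime. So is satisfiability over the finite members of $\mathcal K$.*

Section III contains the proof. To see the difficulty, consider the formula
$$\neg\big(\Diamond p\wedge\Box(p\to\Diamond p\wedge\Diamond q)\wedge\Diamond_{\le1}q\big).$$
It defines the strict partial orders with no chain of type $\omega+1$. This class is closed under subframes. It contains $(\omega,<)$ but no proper elementary extension of that frame, so compactness is unavailable. Moreover, $\Diamond\top\wedge\Box\Diamond\top$ is satisfiable over the class, but over none of its finite members. We shall therefore work with finite descriptions of infinite models.

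Some common conditions, such as directedness, survive only in *cofinal* subframes. For these we lift the finite model theorems of Fine [7] and Zakharyaschev [18] to the graded language.

**Theorem 3.** *Let $\mathcal K$ be a class of transitive frames closed under cofinal subframes and p-morphic images. Every graded modal formula $\varphi$ satisfiable over $\mathcal K$ is satisfiable over a member of $\mathcal K$ with $2^{O(\|\varphi\|^2)}$ worlds. If, in addition, $\mathcal K$ is defined by an ordinary modal formula, then $\mathcal{GM}_{\mathcal K}$-Sat is in NExpTime.*

Here the obstacle is that p-morphisms identify worlds, and so do not preserve graded formulas. In Section IV we keep enough worlds apart by colouring them at random.

The lower bound also generalizes. A partial order $(P,\le)$ *occurs* in a frame $(W,R)$ if there is an injection $f:P\to W$ such that, for distinct $s,t$, we have $s\le t$ exactly when $f(s)Rf(t)$.

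**Theorem 4.** *Let $\mathcal K$ be a class of transitive frames.*

1. *If every finite partial order occurs in some member of $\mathcal K$, then $\mathcal{GM}_{\mathcal K}$-Sat is NExpTime-hard, even for formulas of modal depth 2 with subscripts at most 1.*
2. *If $\mathcal K$ contains all finite partial orders with a greatest element, or the strict versions of all these orders, then the problem is NExpTime-hard even for formulas with no proposition letters and with subscripts at most 1.*

This is proved in Section V. In Section VI we classify all combinations of the conditions in Table I, whose terminology is explained in Section II.

**Table I.** Classes of transitive frames ($k\ge1$).

| Class | Condition |
|---|---|
| Rfl | every world is reflexive |
| Ser | every world has a successor |
| McK | every world has a successor $v$ with $R(v)=\{v\}$ |
| Dir | $R^*(u)\cap R^*(v)\ne\emptyset$ whenever $u,v\in R^*(w)$ |
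| Löb | Noetherian and irreflexive |
| Cl$_k$ | Noetherian, and every cluster has at most $k$ worlds |
| Dep$_k$ | every chain of clusters has at most $k$ members |
| Wid$_k$ | no $R^*(w)$ contains $k+1$ pairwise incomparable worlds |

**Theorem 5.** *Let $\mathcal F$ be a finite set of classes from Table I, and suppose that the class $\mathcal K$ of transitive frames belonging to all of them is non-empty. If $\mathcal F$ contains some Dep$_k$ or Wid$_k$, then $\mathcal{GM}_{\mathcal K}$-Sat is NP-complete. Otherwise it is NExpTime-complete.*

Thus the problem is NExpTime-complete over the frames of GL, Grz, S4.1 and S4.2, and NP-complete over those of K4.3, S4.3 and GL.3.

Decidability over all transitive frames was established in [12]. Later work has mainly enriched the language. Nominals leave the complexity unchanged [9]. An ungraded converse modality preserves decidability and leads to 2ExpTime-completeness [1], [8], whereas a graded one causes undecidability [19]. Comparisons between numbers of successors are studied in [6].

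The closest results on general frame conditions concern ordinary modal logic. Besides [7] and [18], Michaliszyn and Otop [14] proved that ordinary satisfiability and finite satisfiability are in NExpTime over every universally definable class of transitive frames. Theorem 2 extends that result both to graded formulas and to non-elementary classes. Transitivity cannot be dropped, since some universal class has an undecidable ordinary modal logic [10].

## II. Preliminaries

Formulas are built from proposition letters and $\top$ using the Boolean connectives and the graded operators. We write $\|\varphi\|$ for the length of $\varphi$, and $\boxdot\varphi$ for $\varphi\wedge\Box\varphi$.

From now on, all frames $(W,R)$ are non-empty and transitive. Let $R(w)$ be the set of successors of $w$, and put $R^*(w)=R(w)\cup\{w\}$. A successor $v$ of $w$ is *strict* if $w\notin R(v)$. The *cluster* of $w$ consists of those $v\in R^*(w)$ with $w\in R^*(v)$; it is *final* if $w$ has no strict successor. A frame is *Noetherian* if it has no infinite sequence of worlds each of which is a strict successor of the one before.

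A *subframe* is the restriction of a frame to a non-empty set $X$. It is *cofinal* if $X$ meets every $R^*(w)$. A *p-morphism* from $(W,R)$ onto $(W',R')$ is a surjection $f$ with $f(R(w))=R'(f(w))$ for all $w$. Validity of ordinary modal formulas passes to p-morphic images.

Fix a formula $\varphi$. Replace $\Diamond_{\le C}\pi$ by $\neg\Diamond_{\ge C+1}\pi$, and $\Diamond_{\ge0}\pi$ by $\top$. If no modal operator remains, conjoin $\Diamond\top\vee\neg\Diamond\top$. List the modal subformulas as
$$\Diamond_{\ge C_1}\pi_1,\ \dots,\ \Diamond_{\ge C_\ell}\pi_\ell,$$
and put $N=C_1+\dots+C_\ell$. Note that $(N+1)^\ell=2^{O(\|\varphi\|^2)}$.

A *type* is a set of subformulas of $\varphi$ that respects $\top$ and the Boolean connectives. A *labelling* assigns a type to every world, and a *$\psi$-world* is one whose type contains $\psi$. Let $I(w)$ be the set of those $i$ for which $w$ is a $\Diamond_{\ge C_i}\pi_i$-world. The labelling is *correct* if, for all $w$ and $i$:

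- **(L)** if $i\in I(w)$, then $R(w)$ contains at least $C_i$ $\pi_i$-worlds;
- **(U)** if $i\notin I(w)$, then $R(w)$ contains fewer than $C_i$ $\pi_i$-worlds.

A set $X$ *serves* $w$ if $X\cap R(w)$ contains at least $C_i$ $\pi_i$-worlds for every $i\in I(w)$. It is *closed* if it serves all its members. Any union of closed sets is closed.

**Lemma 1.** *The formula $\varphi$ is satisfiable over a frame if and only if the frame has a correct labelling with a $\varphi$-world. In a correct labelling, $wRv$ implies $I(v)\subseteq I(w)$. The restriction of a correct labelling to a non-empty closed set is correct.*

*Proof.* Given a structure, label each world with the subformulas true there. Conversely, a correct labelling determines a valuation, under which truth agrees with the labels by induction on subformulas. The second statement follows from $R(v)\subseteq R(w)$. For the third, deleting worlds preserves (U), and closedness gives (L). ∎

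## III. Subframe classes

This section proves Theorem 2. We first find a closed set of a special form in any correctly labelled frame. We then show that its subframe can be given an exponential-size description, from which membership in $\mathcal K$ can be decided.

### A. Selecting witnesses

Fix a correctly labelled frame. The first case of the next proof adapts Fine's selection of maximal worlds [7].

**Lemma 2.** *For every world $w$ there are sets $S_0,S_1,\ldots\subseteq R(w)$, each with at most $N$ elements, such that:*

1. *every $S_t$ serves $w$;*
2. *if $u\in S_s$, $I(u)=I(w)$ and $t>s$, then $S_t$ serves $u$;*
3. *if the frame is Noetherian, the $S_t$ are all equal;*
4. *if $I$ is constant on $R^*(w)$, the $S_t$ are all equal or pairwise disjoint.*

*Proof.* Let $Y=\{v\in R^*(w): I(v)=I(w)\}$.

**Case 1:** some $v\in Y$ has no strict successor in $Y$. This is always so in a Noetherian frame. Choose $S\subseteq R(v)$ serving $v$, with $|S|\le N$, and put $S_t=S$ for all $t$. Then $S$ serves $w$. If $u\in S$ and $I(u)=I(w)$, then $u\in Y$, whence $uRv$, and $S$ serves $u$.

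**Case 2:** every member of $Y$ has a strict successor in $Y$. For $v\in Y$, let $J(v)$ be the set of those $i\in I(w)$ for which $Y\cap R(v)$ contains a $\pi_i$-world. This set can only shrink along $R$. Choose $v_0\in Y$ with $J=J(v_0)$ minimal, so that $J(v)=J$ throughout $Y\cap R^*(v_0)$. For each $i\in J$, every world of $Y\cap R^*(v_0)$ has a *strict* successor in $Y$ that is a $\pi_i$-world: take first a strict successor in $Y$, and then a suitable successor of that.

Given $v_t\in Y\cap R^*(v_0)$, we can therefore choose a strictly ascending chain in $Y$ from $v_t$ to some $v_{t+1}$, whose set $T_t$ of interior points has size $\sum_{i\in J}C_i$ and contains $C_i$ $\pi_i$-worlds for each $i\in J$. Obtain $S_t$ from $T_t$ by adding, for each $i\in I(w)\setminus J$, a set of $C_i$ $\pi_i$-worlds from $R(v_t)$. The added worlds lie outside $Y$, by the definition of $J$.

Now $S_t\subseteq R(v_t)$, and $S_t$ serves $w$. If $u\in S_s$ and $I(u)=I(w)$, then $u\in T_s$. Hence $uRv_t$ for all $t>s$, and $S_t$ serves $u$. Finally, the $T_t$ are pairwise disjoint, and if $Y=R^*(w)$ then $S_t=T_t$. ∎

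We fix such a sequence for each $w$, and call its members the *rungs* of $w$. For $H\subseteq\omega$, let $[H]^d$ denote the set of strictly increasing $d$-tuples from $H$.

**Lemma 3.** *Suppose $|I(w)|\le k$. There are $(N+1)^k$ functions $h_m:[\omega]^k\to W$ such that, for every infinite $H\subseteq\omega$, the set $\bigcup_m h_m([H]^k)$ is closed and contains $w$. If the frame is Noetherian, these functions can be taken to be constant.*

*Proof.* We use induction on $k$, allowing functions to be repeated. If $I(w)=\emptyset$, the constant function $w$ suffices. Otherwise, list each rung $S_t$ of $w$, with repetitions, as $u_{t,1},\dots,u_{t,N}$, using equal lists for equal rungs.

For a member $u$ of a rung, define $(N+1)^{k-1}$ functions $h^u_m$ on $[\omega]^{k-1}$ as follows. If $I(u)\subsetneq I(w)$, use the inductive hypothesis. If $I(u)=I(w)$, let them all have constant value $u$. Now take the constant function $w$ together with the functions
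$$h_{a,m}(t_1,\dots,t_k)=h^{u_{t_1,a}}_m(t_2,\dots,t_k)\qquad(1\le a\le N).$$
There are $1+N(N+1)^{k-1}\le(N+1)^k$ of them.

For infinite $H$, their values on $[H]^k$ consist of $w$, the rungs $S_t$ with $t\in H$, and a closed set containing $u$ for each $u$ in such a rung with $I(u)\subsetneq I(w)$. These closed sets come from the inductive hypothesis applied to $\{s\in H:s>t\}$. The world $w$, and each remaining member of $S_t$, is served by any $S_s$ with $s\in H$ and $s>t$. The last statement follows from Lemma 2(3). ∎

**Corollary 1.** *In a correctly labelled Noetherian frame, every world belongs to a closed set with at most $(N+1)^\ell$ elements.*

### B. Membership in NExpTime

We describe infinite subframes by the method of indiscernibles [17], [4]. Two lists of tuples of natural numbers are *similar* if an increasing bijection between their sets of entries takes one list to the other. For finite $A$, a relation on $A\times[\omega]^d$ is *invariant* if its truth depends only on the $A$-components of its arguments and on the similarity class of their list of tuples. An invariant binary relation is specified by a table of at most $|A|^2 16^d$ bits.

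The *$B$-window* is the finite set $A\times[\{0,\dots,B-1\}]^d$. Any $r$ elements are similar to $r$ elements of the $rd$-window. Hence a universal statement about invariant relations, with $r$ variables, can be checked in that window.

**Lemma 4.** *Given finitely many unary and binary relations on $A\times[\omega]^d$, there is an infinite $H\subseteq\omega$ such that all are invariant on $A\times[H]^d$.*

*Proof.* Colour each set of $2d$ numbers by the relations that its increasing enumeration induces on the $2d$-window. Ramsey's theorem gives an infinite homogeneous set $H$. The entries of any two tuples from $[H]^d$ form an initial segment of some $2d$-element subset of $H$. So similar pairs satisfy the same relations. ∎

A *scheme* of size $M$ and dimension $d$ consists of invariant relations $\approx$ and $R$, and an invariant labelling, on $D=\{1,\dots,M\}\times[\omega]^d$. We require that $R$ be transitive, and that $\approx$ be an equivalence relation respected by $R$ and by the labelling. The scheme *presents* the labelled frame $D/{\approx}$.

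A *$\varphi$-scheme* is a scheme of size $(N+1)^\ell$ and dimension $\ell$ that presents a correctly labelled frame with a $\varphi$-world. Its tables have size exponential in $\|\varphi\|$.

**Lemma 5.** *If $\varphi$ is satisfiable over a frame, then some subframe is isomorphic to the frame presented by a $\varphi$-scheme.*

*Proof.* Take a correct labelling, and apply Lemma 3 to a $\varphi$-world with $k=\ell$. Pull equality, $R$ and the labelling back along $(m,\bar t)\mapsto h_m(\bar t)$. Choose $H$ by Lemma 4, and identify it with $\omega$. The resulting scheme presents the subframe on $\bigcup_m h_m([H]^\ell)$, which is correctly labelled by Lemmas 1 and 3. ∎

**Lemma 6.** *Whether given tables constitute a $\varphi$-scheme can be decided in time exponential in $\|\varphi\|$. So can the truth of a fixed universal sentence in the frame presented.*

*Proof.* The universal sentence, and the conditions defining a scheme, can be checked in windows of exponential size. The existence of a $\varphi$-world can be read off the tables. It remains to check correctness.

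A violation of (U) involves at most $N+1$ elements. If there is one, then there is one in the $(N+1)\ell$-window. That window has exponential size, and we need only count, for each of its elements, the $\approx$-classes of $\pi_i$-successors in it.

For (L), put $\bar o=(0,\dots,\ell-1)$. For any $\bar t\in[\omega]^\ell$, some increasing map $\omega\to\omega$ takes $\bar o$ to $\bar t$. This map induces an embedding of the labelled frame into itself. It therefore suffices to check (L) at the elements $(m,\bar o)$. If such an element has $C_i$ inequivalent $\pi_i$-successors, then it has that many in the $(N+1)\ell$-window: renumber all the entries involved consecutively from 0, which leaves $\bar o$ fixed. So counting in the same window decides (L). ∎

This is enough for first-order classes. For the others we need to recognize infinite forbidden subframes.

**Lemma 7.** *Fix a scheme $\mathfrak S_0$ of positive dimension. Given a scheme $\mathfrak S$ of size $M$ and dimension $d\ge1$, we can decide in time $M^{O(1)}2^{O(d^2)}$ whether the frame presented by $\mathfrak S_0$ is isomorphic to a subframe of that presented by $\mathfrak S$. (Labels are ignored.)*

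*Proof.* Let $\mathfrak S_0$ have size $M_0$, dimension $d_0$ and underlying set $D_0$. An embedding must assign an index and $d$ natural numbers to each element of $D_0$. We search for the order in which these numbers lie.

Put $A=\{1,\dots,M_0\}\times\{1,\dots,d\}$ and $E=A\times[\omega]^{d_0}$. For $x=(m,\bar t)\in D_0$, write $x^j=((m,j),\bar t)\in E$. A *pattern* consists of a map $\mu:\{1,\dots,M_0\}\to\{1,\dots,M\}$ and an invariant linear preorder $\preceq$ on $E$ such that:

- **(a)** $x^1\prec\dots\prec x^d$ for all $x\in D_0$;
- **(b)** for all $x=(m,\bar t)$ and $y=(m',\bar s)$, each of $x\approx y$ and $xRy$ holds in $\mathfrak S_0$ exactly when the corresponding table of $\mathfrak S$ says so for the indices $\mu(m),\mu(m')$ and for two tuples ordered as $\preceq$ orders $(x^1,\dots,x^d)$ and $(y^1,\dots,y^d)$;
- **(c)** every element of $E$ has only finitely many $\preceq$-equivalence classes below it.

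We claim that an embedding exists if and only if a pattern does. Given a pattern, let $\rho(z)\in\omega$ be the number of classes strictly below $z$. By (a) and (b), the map
$$x=(m,\bar t)\ \mapsto\ \big(\mu(m),(\rho(x^1),\dots,\rho(x^d))\big)$$
induces an embedding.

Conversely, given an embedding, choose a representative of the image of each $x\in D_0$. This gives an index $\mu(x)$ and numbers $\rho(x^1)<\dots<\rho(x^d)$. Order $E$ by the values of $\rho$. By Lemma 4, there is an infinite $H$ on which this preorder is invariant and $\mu(m,\bar t)$ depends only on $m$. Identifying $H$ with $\omega$ leaves $\mathfrak S_0$ unchanged, and yields a pattern.

There are $M^{M_0}2^{O(d^2)}$ candidates for a pattern. Conditions (a) and (b), and the requirement that $\preceq$ be a linear preorder, can be checked in the $3d_0$-window. The same is true of the following condition, in which inequalities between tuples apply to all their entries and juxtaposition is concatenation.

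- **(c′)** Suppose $\bar u\le\max\bar t<\bar v<\bar v'$, where $\bar t,\bar u\bar v,\bar u\bar v'\in[\omega]^{d_0}$, and let $a,b\in A$. If $(b,\bar u\bar v)\preceq(a,\bar t)$, then $(b,\bar u\bar v)$ and $(b,\bar u\bar v')$ are $\preceq$-equivalent.

We finish by showing that (c) and (c′) are equivalent. If (c′) fails, choose tuples $\bar v_0<\bar v_1<\cdots$ of the length of $\bar v$, all beyond $\max\bar t$. By invariance, the elements $(b,\bar u\bar v_j)$ are pairwise inequivalent and are all $\preceq(a,\bar t)$. So (c) fails.

Suppose (c′) holds. Every element below $(a,\bar t)$ has the form $(b,\bar u\bar v)$ with $\bar u\le\max\bar t<\bar v$, where either part may be empty. There are finitely many choices for $b$ and $\bar u$. Two such elements with the same $b$ and $\bar u$ are both equivalent to $(b,\bar u\bar v')$ for any sufficiently large $\bar v'$. So (c) holds. ∎

*Proof of Theorem 2.* By Lemmas 1 and 5, $\varphi$ is satisfiable over $\mathcal K$ if and only if some $\varphi$-scheme presents a frame in $\mathcal K$. Guess such a scheme, and verify by Lemma 6 that it is a $\varphi$-scheme. It remains to test whether its frame $\mathfrak F$ belongs to $\mathcal K$.

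If $\mathcal K$ is defined by a first-order sentence, the Łoś–Tarski theorem allows us to take that sentence to be universal, and Lemma 6 applies. Suppose instead that $\mathcal K$ is defined by a graded modal formula $\gamma$. Then $\mathfrak F\notin\mathcal K$ if and only if the frame of some $\neg\gamma$-scheme embeds in $\mathfrak F$. One direction is Lemma 5, and the other is closure under subframes. Since $\gamma$ is fixed, there is a fixed finite list of $\neg\gamma$-schemes, and Lemma 7 applies.

For finite satisfiability, Corollary 1 lets us guess a labelled frame with at most $(N+1)^\ell$ worlds. A universal sentence can be checked on it directly. By Corollary 1 applied to $\neg\gamma$, a finite frame validates $\gamma$ if and only if all its subframes up to some fixed size do. This too can be checked in time polynomial in the size of the frame. ∎

The two membership tests can be combined, so Theorem 2 also holds for finite intersections of the classes it mentions. Seriality can be added by conjoining $\boxdot\Diamond\top$ to the input.

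## IV. Cofinal subframe classes

We now prove Theorem 3. We first obtain a finite model, and afterwards reduce its size.

### A. Finite models

A p-morphism that preserves labels also preserves (U). To preserve (L), it must keep certain witnesses apart. Call a set $X$, equipped with a colouring, *separated* if, for each $x\in X$ and $i\in I(x)$, the set $X\cap R(x)$ contains $C_i$ $\pi_i$-worlds of pairwise different colours.

**Lemma 8.** *In a correctly labelled frame, every world $w_0$ belongs to a cofinal set that is separated by a colouring with finitely many colours.*

*Proof.* We construct a separated set $X_1$ containing $w_0$, and a cofinal separated set $X_2$. Extend both colourings arbitrarily to $X_1\cup X_2$. Their product then separates this union.

**Stage 1.** Let $Z$ be the least set that contains $w_0$ and includes all rungs of its members. It is countable. Colour its elements independently and uniformly at random with $q$ colours.

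We define *good* worlds $w\in Z$ by induction on $|I(w)|$. A rung $S_t$ of $w$ is *good for $w$* if its elements have different colours and every $u\in S_t$ with $I(u)\subsetneq I(w)$ is good. The world $w$ is *good* if $S_t$ is good for $w$ for infinitely many $t$.

Put $\varepsilon_{-1}=0$ and $\varepsilon_k=N^2/q+N\varepsilon_{k-1}$. We claim that a world $w$ with $|I(w)|\le k$ fails to be good with probability at most $\varepsilon_k$. By induction and the union bound, each of its rungs fails to be good with probability at most $\varepsilon_k$. The event that $w$ is not good is the increasing union, over $t$, of the events that none of $S_t,S_{t+1},\dots$ is good for $w$. Each of these events has probability at most $\varepsilon_k$, and hence so does their union. This proves the claim.

For large $q$ we have $\varepsilon_\ell<1$, so some colouring makes $w_0$ good. Fix it. Let $X_1$ consist of the good worlds $w$ and the elements of the rungs good for them. A good world is served by one of its good rungs. Any other element $u$ of $X_1$ lies in a good rung of a good world $w$ with $I(u)=I(w)$, and is served by a later good rung of $w$. So $X_1$ is separated.

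**Stage 2.** Call $w$ *settled* if $I$ is constant on $R^*(w)$. For such $w$, let $T(w)$ be $\{w\}$ if $I(w)=\emptyset$, and the union of the rungs of $w$ otherwise. This is a non-empty subset of $R^*(w)$. It can be separated with $N$ colours. Indeed, in the second case Lemma 2(4) gives a colouring injective on every rung, and Lemma 2(2) shows that this suffices.

By Zorn's lemma, choose a maximal pairwise disjoint family of sets $T(w)$. Its union $X_2$ is separated with $N$ colours. Every $R^*(v)$ contains a settled world $w$, and $T(w)$ meets $X_2$ by maximality. So $X_2$ is cofinal. ∎

The next lemma does not involve counting. It is a version of the reduction used by Fine [7] and Zakharyaschev [18]; we include a proof of the form we need.

**Lemma 9.** *Let $(X,R)$ be a frame and $c$ a colouring of it with $q<\omega$ colours. There is a set $A\subseteq X$ such that every $R^*(x)$ contains a member of $A$ of colour $c(x)$, and such that $A$ has a colour-preserving p-morphism onto a finite coloured frame.*

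*Proof.* We define disjoint layers $L_0,L_1,\dots$ and a function $f$ taking finitely many values on each layer. Suppose that $f$ has been defined on $A_k=\bigcup_{j<k}L_j$. Let $U_k$ be the set of those $x$ for which $A_k\cap R^*(x)$ has no element of colour $c(x)$. These sets decrease with $k$, and $U_k\cap A_k=\emptyset$. For $x\in U_k$ put
$$\sigma_k(x)=\big(f(R(x)\cap A_k),\ c(R(x)\cap U_k)\big).$$
Let $L_k$ consist of those $x\in U_k$ with $\sigma_k(y)=\sigma_k(x)$ for all $y\in R(x)\cap U_k$. For $x\in L_k$, put $f(x)=(k,c(x),\sigma_k(x))$.

The function $\sigma_k$ takes finitely many values, and both its components can only shrink along $R$. Hence $R^*(x)$ meets $L_k$ whenever $x\in U_k$. So, if $U_k\neq\emptyset$, there are worlds $y_j\in L_j$ ($0\le j\le k$) with $y_{j-1}\in R^*(y_j)$ for $j\ge1$. Their colours are distinct, since $y_j\in U_j$. It follows that $U_q=\emptyset$, so that $A=A_q$ has the first required property.

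If $x\in L_k$, transitivity gives $R(x)\cap U_k\subseteq L_k$. In particular, $x$ has no successor in a later layer. Thus $f(R(x)\cap A)$ consists of the first component of $\sigma_k(x)$, together with the triples $(k,a,\sigma_k(x))$ for $a$ in the second component. This set is determined by $f(x)$. Declaring it to be the set of successors of $f(x)$ makes $f$ the required p-morphism. ∎

**Lemma 10.** *Let $\mathcal K$ be closed under cofinal subframes and p-morphic images. If $\varphi$ is satisfiable over $\mathcal K$, then it is satisfiable over a member of $\mathcal K$ with at most $(2N^2+1)(N+1)^\ell$ worlds.*

*Proof.* Take a correctly labelled member of $\mathcal K$, and apply Lemma 8 to a $\varphi$-world. Refine the colouring so that colours determine labels, and apply Lemma 9 to the separated set. The resulting set $A$ is cofinal in the original frame, so its finite image $\mathfrak G$ belongs to $\mathcal K$.

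Label $\mathfrak G$ according to its colours. Condition (U) holds because $f$ maps the successors of $x$ in $A$ onto those of $f(x)$. For (L), take differently coloured witnesses for $x$ in the separated set, and replace each witness $y$ by an element of $A\cap R^*(y)$ of the same colour. Their images are distinct successors of $f(x)$. Since every colour of the separated set survives, $\mathfrak G$ has a $\varphi$-world.

By Corollary 1, this world lies in a closed subset $X$ of $\mathfrak G$ with $|X|\le(N+1)^\ell$. From each final cluster disjoint from $X$, choose a non-empty closed subset with at most $N$ elements, and call it a *cap*. This is possible because the worlds of a cluster have the same successors and the same value of $I$. Together with the caps, $X$ forms a correctly labelled cofinal subframe.

Call two caps *alike* if they have the same size, are both reflexive or both irreflexive, and contain equally many $\pi_i$-worlds for each $i$. There are at most $2N(N+1)^\ell$ classes. Map every cap bijectively onto a chosen representative of its class, fix $X$ pointwise, and take the image of the accessibility relation. A world of $X$ sees either all of a cap or none of it, and a cap sees nothing outside itself. So this map is a p-morphism.

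Keep the labels of $X$ and of the representatives. The representatives remain correctly labelled. At a world of $X$, condition (L) holds because $X$ is closed, and (U) holds because no number of $\pi_i$-successors has increased. The image has the stated size. ∎

### B. Membership in NExpTime

To turn Lemma 10 into an algorithm, we must test a guessed frame for membership in $\mathcal K$ without trying all valuations.

**Lemma 11.** *Let $\mathcal K$ be closed under cofinal subframes and defined by an ordinary modal formula $\gamma$. Membership of a finite frame $\mathfrak F$ in $\mathcal K$ is decidable in polynomial time.*

*Proof.* Let $b$ be the bound of Corollary 1 for $\neg\gamma$, and $r$ the number of types for $\neg\gamma$. For a set $X$ of at most $b$ worlds, let $\mathfrak F[X]$ be the cofinal subframe consisting of $X$ and all final clusters. Form $\mathfrak F_X$ from it in two steps.

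First, in each final cluster $Q$, keep $X\cap Q$ and $\min(r,|Q\setminus X|)$ other worlds. Second, group the final clusters disjoint from $X$ by their new size, their reflexivity and their predecessors in $X$. Reduce each group with more than $2^r$ members to exactly $2^r$.

The frame $\mathfrak F_X$ has bounded size and is computable in polynomial time. It is a p-morphic image of $\mathfrak F[X]$: send deleted worlds into their own clusters, and deleted clusters onto members of their own groups. So if $\mathfrak F\in\mathcal K$, every $\mathfrak F_X$ validates $\gamma$.

Suppose $\mathfrak F\notin\mathcal K$. Take a correct labelling for $\neg\gamma$, and a closed set $X$ of at most $b$ worlds containing a $\neg\gamma$-world. Final clusters are closed, so $\mathfrak F[X]$ is correctly labelled. Since every $C_i$ is now 1, correctness depends only on which types occur among the successors of each world. We can relabel outside $X$ so that, in the first step, each cluster keeps its set of types and, in the second, each group keeps its family of sets of types. Hence $\mathfrak F_X$ refutes $\gamma$.

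It therefore suffices to test $\gamma$ on the polynomially many frames $\mathfrak F_X$. ∎

Lemmas 10 and 11 together give Theorem 3.

## V. NExpTime-hardness

For Theorem 4 we use *dependency quantified Boolean formulas*. An instance consists of variables $x_1,\dots,x_n$ ($n\ge1$) and $y_1,\dots,y_m$, sets $\Delta_1,\dots,\Delta_m\subseteq\{x_1,\dots,x_n\}$, and a propositional formula $\theta$. It is *true* if there are Boolean functions $g_i$ of the variables in $\Delta_i$ such that $\theta$ holds identically when each $y_i$ is given the value of $g_i$. Deciding truth is NExpTime-complete [15].

The device of forcing two paths of length two to meet by means of $\Diamond_{\le1}$ is taken from [11]. We apply it to the order of partial assignments.

Let $\Lambda$ consist of letters $x_j$ and $\bar x_j$, called *literals*, and write $\bar a$ for the complement of $a\in\Lambda$. Let $P_n$ be the set of subsets of $\Lambda$ containing no complementary pair, ordered by inclusion. We also use the letters $y_i$, and letters $e_0,\dots,e_n$. Put $e=e_0\vee\dots\vee e_n$ and $e_{n+1}=\bot$, and define
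$$\mathrm{free}(a)=\neg a\wedge\neg\bar a,\qquad \mathrm{dom}_i=\bigwedge_{x_j\in\Delta_i}\neg\mathrm{free}(x_j)\wedge\bigwedge_{x_j\notin\Delta_i}\mathrm{free}(x_j).$$

Let $\chi$ be the conjunction of the following formulas, for $0\le j<n$, $1\le i\le m$, $a\in\Lambda$ and $b\in\Lambda\setminus\{a,\bar a\}$. In (4), $\pm y_i$ stands for $y_i$ in both places or for $\neg y_i$ in both places.

$$\neg(a\wedge\bar a)\wedge\big(a\to\Box(e\to a)\big)\tag{1}$$

$$e_j\wedge\mathrm{free}(a)\to\Diamond(e_{j+1}\wedge a)\wedge\Diamond_{\le1}(e_{j+1}\wedge a)\tag{2}$$

$$e_j\wedge\mathrm{free}(a)\wedge\mathrm{free}(b)\to\Diamond_{\le0}(e_{j+1}\wedge a\wedge b)\wedge\Diamond_{\le1}(e_{j+2}\wedge a\wedge b)\tag{3}$$

$$\mathrm{dom}_i\wedge\pm y_i\to\Box(e\to\pm y_i)\tag{4}$$

$$e_n\to\theta\tag{5}$$

Finally, put $\Phi=e_0\wedge\bigwedge_{a\in\Lambda}\mathrm{free}(a)\wedge\boxdot(e\to\chi)$. This formula is computable in polynomial time, has modal depth 2, and has subscripts at most 1.

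**Lemma 12.** *If $\Phi$ is satisfiable over a transitive frame, the instance is true. If the instance is true, $\Phi$ is satisfiable over every frame in which $P_n$ occurs.*

*Proof.* Suppose $\Phi$ holds at $w_\emptyset$. By induction on $|s|$, we find worlds $w_s\in R^*(w_\emptyset)$, for $s\in P_n$, such that $w_s$ satisfies $e_{|s|}$ and exactly the literals in $s$, and such that $t\subsetneq s$ implies $w_tRw_s$.

Given $w_s$ and a literal $a$ free there, (2) provides a unique successor $w_{s,a}$ satisfying $e_{|s|+1}\wedge a$. By (1) and the first part of (3), its literals are exactly those in $s\cup\{a\}$. Suppose $s\cup\{a\}=s'\cup\{b\}$, with $|s'|=|s|$ and $s'\ne s$, and put $t=s\cap s'$. By transitivity, $w_{s,a}$ and $w_{s',b}$ are both successors of $w_t$ satisfying $e_{|t|+2}\wedge a\wedge b$. By (3) they coincide. We may therefore set $w_{s\cup\{a\}}=w_{s,a}$, which completes the induction.

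If $t$ assigns exactly the variables in $\Delta_i$, let $g_i(t)$ be the value of $y_i$ at $w_t$. By (4), this is also its value at $w_s$ for each total assignment $s\supseteq t$. By (5), the instance is true.

Conversely, take suitable functions $g_i$, and identify $P_n$ with its copy in the frame. At $s\in P_n$, make true $e_{|s|}$, the literals in $s$, and those $y_i$ for which $s$ assigns all of $\Delta_i$ and gives $g_i$ the value 1. Make all letters false otherwise. Then (1)–(5) hold throughout $P_n$, whichever of its worlds are reflexive. So $\Phi$ holds at $\emptyset$. ∎

We next replace the letters by formulas that detect marker worlds, in the manner of Chagrov and Rybakov [2]. Counting allows this to be done even over reflexive frames.

**Lemma 13.** *Fix one of the two kinds of order in Theorem 4(2), reflexive or strict. We can compute in polynomial time a substitution instance $\Phi'$ of $\Phi$, with no letters and with subscripts at most 1, which is satisfiable over an order of that kind whenever the instance is true.*

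*Proof.* Consider the valuation at the end of the preceding proof. List as $U_1,\dots,U_r$ the empty set (first), the extensions of the literals and of the $y_i$, and the sets $\{s:|s|\ge j\}$ for $0\le j\le n$. These subsets of $P_n$ are upward closed. The extension of every letter is a difference $U_k\setminus U_{k'}$, where $k$ and $k'$ do not depend on the functions $g_i$.

Add to $P_n$ worlds $c_0,\dots,c_{r+1}$, and worlds $c'_k,z_k$ for $1\le k\le r$. Take the order generated by that of $P_n$ and the following relations:

- $c_{r+1}<c_r<\dots<c_0$;
- $c'_k<c_{k-1}$, $z_k<c_k$ and $z_k<c'_k$;
- $s<c_{r+1}$ for all $s\in P_n$, and $s<z_k$ for all $s\in P_n\setminus U_k$.

Its greatest element is $c_0$. Let the *height* of a world be the number of steps in a longest ascending chain from it. Then $c_k$ and $c'_k$ have height $k$, $z_k$ has height $k+1$, and the elements of $P_n$ have height at least $r+2$.

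Put $\eta_0=\top$. Let $\eta_{k+1}$ be $\Diamond\eta_k$ in the strict case, and $\neg\Diamond_{\le1}\eta_k$ in the reflexive case. In either case, $\eta_k$ defines the worlds of height at least $k$. Hence
$$\zeta_k=\eta_{k+1}\wedge\neg\eta_{k+2}\wedge\neg\Diamond_{\le1}(\eta_k\wedge\neg\eta_{k+1})$$
holds exactly at $z_k$, the only world of height $k+1$ with two successors of height $k$.

Since $U_k$ is upward closed, the worlds strictly below $z_k$ are exactly those of $P_n\setminus U_k$. So $\xi_k=\Diamond\zeta_1\wedge\neg\zeta_1\wedge\neg\Diamond\zeta_k$ defines $U_k$. Substitute the appropriate formula $\xi_k\wedge\neg\xi_{k'}$, of length $O(r)$, for each letter. This reproduces the valuation of Lemma 12. ∎

If a substitution instance of $\Phi$ is satisfiable over a frame, then so is $\Phi$. Theorem 4 therefore follows from Lemmas 12 and 13.

## VI. Frames of bounded depth or width

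The remaining ingredient of Theorem 5 is membership in NP. Binary subscripts can force exponentially many worlds, so we need compact descriptions of models. As in the treatment of one-variable logic with counting [13], [16], they come from the following result.

**Theorem 6** (Eisenbrand and Shmonin [5]). *Let $V\subseteq\mathbb Z^m$ be a finite set of vectors whose entries have absolute value at most $B\ge1$. Every non-negative integer combination of $V$ is a non-negative integer combination of at most $2m\log_2(4mB)$ members of $V$.*

Given a finite family of objects with associated vectors, to *compress* it is to choose that many objects or fewer, with positive multiplicities, so that the sum of the vectors is unchanged. Our vectors always have a coordinate equal to 1, so the total number of objects is preserved.

**Lemma 14.** *In the setting of Theorem 5, if $\mathcal F$ contains some Dep$_k$ or Wid$_k$, then $\mathcal{GM}_{\mathcal K}$-Sat is in NP.*

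*Proof.* The classes in Table I are definable by ordinary modal formulas and closed under cofinal subframes (see [3]). By Theorem 3, a satisfiable $\varphi$ has a correctly labelled frame in $\mathcal K$ of exponential size. We may assume it to be $R^*(w_0)$ for a $\varphi$-world $w_0$. In such a frame, Ser says that all final clusters are reflexive, McK that they are reflexive singletons, and Dir that there is only one.

Put $\pi_0=\top$, and regard every world as a $\pi_0$-world. For clusters $P,Q$ and $0\le i\le\ell$, let $n_i(P,Q)$ be the number of $\pi_i$-worlds of $Q$ accessible from $P$. We shall retain polynomially many clusters, with multiplicities. Copies of different clusters are related as their originals are.

**Case 1:** $\mathcal F$ bounds both depth and width. By Dilworth's theorem, the number of clusters is bounded by a constant. Retain them all.

**Case 2:** $\mathcal F$ bounds depth only. Consider the clusters in order of decreasing height, starting with that of $w_0$. Compress the clusters $Q$ of each height, using the vector formed by 1 and the numbers $n_i(P,Q)$, for all $i$ and all clusters $P$ already retained. Make the copies of each cluster pairwise incomparable.

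There are boundedly many rounds, so polynomially many clusters are retained. Each copy has exactly as many $\pi_i$-successors from each height as its original had. So the labelling is correct and, by the case $i=0$, no non-final cluster becomes final. The number of final clusters is unchanged, and the depth has not increased.

**Case 3:** $\mathcal F$ bounds width only, the least bound being $k$. By Dilworth's theorem, the clusters can be partitioned into $k$ chains. Each chain divides into at most $\ell+1$ segments on which $I$ is constant. Mark the first and last cluster of each segment. In particular, the cluster of $w_0$ and all final clusters are marked.

Retain each marked cluster once. Compress the unmarked clusters $Q$, using the vector formed by 1 and the numbers $n_i(P,Q)$ for marked $P$. Arrange the copies of each cluster in a chain.

Marked clusters keep their numbers of $\pi_i$-successors. A copy of an unmarked cluster lies between the two ends of its segment, and has the same value of $I$ as both. It therefore inherits (U) from the first and (L) from the last. The clusters are still covered by $k$ chains, and the final clusters are unchanged.

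In each case the new frame belongs to $\mathcal K$. Now compress the worlds within each retained cluster, using the vector of truth values of $\pi_0,\dots,\pi_\ell,\varphi$. This changes neither the frame, nor the sets $I(w)$, nor any number of $\pi_i$-successors, and it leaves a $\varphi$-world.

The result has a description of polynomial size. This lists the retained clusters, their order, their multiplicities, the arrangement of the copies, and the types in each cluster with their multiplicities. We guess such a description. Correctness is checked by binary arithmetic; in a chain of copies, it suffices to check the first and the last. Membership in $\mathcal K$ is unaffected if the number of copies and the size of each cluster are cut off at $k^*+2$, where $k^*$ is the largest index occurring in $\mathcal F$. It can therefore be tested on a frame of polynomial size. ∎

*Proof of Theorem 5.* Since $\mathcal K$ is non-empty, the problem includes propositional satisfiability. Lemma 14 thus gives the first statement.

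Suppose that $\mathcal F$ bounds neither depth nor width. Theorem 3 gives membership in NExpTime. If Löb $\notin\mathcal F$, then $\mathcal K$ contains every finite partial order with a greatest element. If Löb $\in\mathcal F$, then non-emptiness excludes Rfl, Ser and McK, and $\mathcal K$ contains the strict versions of these orders. In both cases Theorem 4 applies. ∎

The complexities in Theorem 5 are the same under unary coding. For the classes of Theorem 2, however, bounded depth need not bring the complexity down to NP, and the coding can matter.

**Proposition 1.** *Let $\mathcal K$ consist of the strict partial orders that have no four-element chain, and in which distinct worlds with a common predecessor have at most one common successor. Then $\mathcal{GM}_{\mathcal K}$-Sat is NP-complete under unary coding and NExpTime-complete under binary coding.*

*Proof.* The class is universally definable, so Theorem 2 applies. Choosing witnesses for a $\varphi$-world, and then witnesses for those, gives a closed set of at most $1+N+N^2$ worlds. This settles the unary case.

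For hardness under binary coding, take an instance as in Section V. Put $B=2^n$, let $v$ be a new letter, and write $\delta(p)$ for $\Diamond(v\wedge p)\wedge\Diamond(v\wedge\neg p)$. Define
$$\psi=\Diamond_{\le2}v\wedge\bigvee_{j}\delta(x_j)\wedge\bigwedge_i\Big(\delta(y_i)\to\bigvee_{x\in\Delta_i}\delta(x)\Big),$$
$$\Psi=\Diamond_{\ge B}v\wedge\Diamond_{\le B}v\wedge\Box(v\to\theta)\wedge\Diamond_{\ge B(B-1)/2}\,\psi.$$

Suppose $\Psi$ holds at $w$ over a frame in $\mathcal K$. Each $\psi$-successor of $w$ sees exactly two of the $B$ $v$-successors of $w$. Different $\psi$-successors see different pairs, so every pair is seen. Consequently, the $v$-successors realize each assignment to $x_1,\dots,x_n$ exactly once, and any two that agree on $\Delta_i$ agree on $y_i$. As they all satisfy $\theta$, the instance is true.

Conversely, suppose the instance is true. Take a maximal $v$-world for each assignment, with the values of the $y_i$ given by the $g_i$. Add one $\neg v$-world below each pair of these, and a root. This frame belongs to $\mathcal K$, and $\Psi$ holds at its root. ∎

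## VII. Conclusion

The NExpTime upper bound for graded modal logic over transitive frames holds for every subframe-closed class defined by a first-order sentence or a graded modal formula (Theorem 2). It also holds, with exponential-size models, over the frames of every finitely axiomatizable cofinal subframe logic (Theorem 3). It is optimal whenever all finite partial orders occur in the class (Theorem 4). For the conditions of Table I, a bound on depth or width is exactly what lowers the complexity to NP (Theorem 5).

We leave two questions open. The first is the exact complexity of each individual class covered by Theorem 2; Proposition 1 shows that the criterion of Theorem 5 does not extend to them all. The second is whether decidability persists for classes that are defined by a graded modal formula and are closed only under cofinal subframes.
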